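\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\centerline{\LARGE The total progeny of the killed branching}
\bigskip
\centerline{\LARGE random walk across the phase transition}
\bigskip\bigskip

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.} We add a small drift $\eps$ to a critical branching random walk killed below zero, and study its total progeny $Z$. We find an equivalent of $\PP(Z=n)$ which holds however $\eps\to0$ and $n\to\infty$. On the supercritical side, the power law is cut off by an explicit scaling function which does not depend on the law of the steps. The mean $\EE[Z;Z<\infty]$ is discontinuous at the transition: for an ancestor at the barrier, it exactly doubles.\par}
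\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Fix an integer $b\ge2$, a real random variable $X$ and a real number $\eps$. A particle starts at $x\ge0$. Each particle has $b$ children, whose displacements from their parent are independent copies of $X+\eps$. A child born in $(-\infty,0)$ is removed and does not reproduce. We write $\PP^x_\eps$ for the law of this process, and $Z\in\{1,2,\ldots,\infty\}$ for the number of particles which are not removed, the ancestor included.

We choose $X$ so that $\eps=0$ is critical. With a suitable unit of length, this means
$$
b\,\EE[\e^{X}]=1,\qquad \EE[X\e^X]=0 .
$$
We set $\sigma^2:=b\,\EE[X^2\e^X]$. The measure $\mu_0(dy):=b\,\e^y\PP(X\in dy)$ is then the step law of a centered random walk. Let $R$ be the renewal function of its descending ladder heights, with $R(0)=1$, and let
$$
m(x):=\EE_0^x[Z],\qquad J(x):=m(0)R(x)\e^x .
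$$

Aldous \cite{aldous} asked which power laws govern $Z$. At criticality, Addario-Berry and Broutin \cite{ab} showed that $Z$ is integrable while $Z\ln Z$ is not. A\"id\'ekon \cite{aidekon} found the order of the tail. A\"id\'ekon, Hu and Zindy \cite{ahz} proved that $\PP_0^x(Z>n)\sim J(x)/(n\ln^2n)$, and obtained a pure power law for a fixed subcritical drift. For branching Brownian motion with a fixed drift, the point probabilities of the number of absorbed particles were studied by Maillard \cite{maillard} and, in the supercritical case, by Corre \cite{corre}. When $\eps\downarrow0$, the survival probability is $\exp(-(\pi\sigma+o(1))/\sqrt{2\eps})$ by Gantert, Hu and Shi \cite{ghs}; see also \cite{bg}, and \cite{bbs1,ds} for the Brownian case.

These results do not tell how the law of $Z$ passes from one phase to the other. This is the question of the near-critical cluster size distribution in percolation, and it is the subject of the present paper. We assume that
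\begin{itemize}
\item $\EE[\e^{tX}]<\infty$ for some $t>1$,
\item $X$ has a density, which is bounded away from zero on some interval.
\end{itemize}
The second assumption is stronger than the non-lattice condition of \cite{aidekon}, and our proof needs it.

Some notation is required. For small $\eps$, the equation $b\,\EE[\e^{t(X+\eps)}]=1$ has two roots near $1$, counted with multiplicity. We write them $\rho_\eps(1\pm i\omega)$. By the Weierstrass preparation theorem, $\rho_\eps$ and $\omega^2$ are real and analytic in $\eps$, with $\rho_0=1$ and $\omega^2=2\eps/\sigma^2+O(\eps^2)$. We take $\omega>0$ when $\eps>0$, and we put
$$
S(y):=\frac{\sin(\omega y)}{\omega},\qquad
L:=\begin{cases}\pi/\omega&\text{if }\eps>0,\\ \infty&\text{if }\eps\le0.\end{cases}
$$
Thus $S(y)=y$ if $\eps=0$, and $S$ is a hyperbolic sine if $\eps<0$. For real $n\ge4$, let $k=k(n)$ be the unique solution in $(2,L)$ of
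\begin{equation}\label{defk}
\e^k/S(k)=n,\qquad\text{and let}\quad\Lambda(n):=S(k).
\end{equation}
For $\eps>0$, we define the cut-off scale $N$ by
$$
\limsup_{n\to\infty}\PP^0_\eps(Z=n)^{1/n}=\exp\big(-1/(\e N)\big),
$$
and we set $N:=\infty$ for $\eps\le0$. Finally, let $W$ be the principal branch of the Lambert function \cite{lambert}, so that $W\e^W=z$ on $\mathbb{C}\setminus(-\infty,-1/\e]$. Our scaling function is
$$
\nu(t):=\frac1\pi\int_{1/\e}^\infty\e^{-tr}\,\im\big(\e^{W(-r+i0)}\big)\,dr,\qquad t>0 .
$$
It is positive, because $\im W(-r+i0)\in(0,\pi)$. Since $\e^{W(z)}=o(|z|)$ at infinity, Cauchy's formula in the slit plane gives
\begin{equation}\label{levy}
\e^{W(z)}=1+\int_0^\infty(1-\e^{-zt})\,\nu(t)\,dt,\qquad \re z\ge-1/\e .
\end{equation}
The expansions of $W$ at infinity and at $-1/\e$ give
\begin{equation}\label{nuasym}
\nu(t)\sim\frac1{t^2\ln^2t}\quad(t\to0),\qquad
\nu(t)\sim\frac{\e^{-t/\e}}{\sqrt{2\pi\e}\;t^{3/2}}\quad(t\to\infty).
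\end{equation}

\begin{theorem}\label{main}
There is a constant $C_*>0$ such that $N\sim C_*\exp(\pi\sigma/\sqrt{2\eps})$ as $\eps\downarrow0$. Fix $x\ge0$, and let $\eps\to0$ and $n\to\infty$ simultaneously.

\noindent{\rm(i)} If $n/N\to0$, then
$$
\PP^x_\eps(Z=n)\sim\frac{J(x)}{n^2\Lambda(n)^2}.
$$
{\rm(ii)} If $n/N$ stays bounded away from $0$ (it may tend to infinity at any speed), then
$$
\PP^x_\eps(Z=n)\sim\frac{J(x)}{N^2}\,\nu\Big(\frac nN\Big).
$$
\end{theorem}

\begin{theorem}\label{jump}
Fix $x\ge0$. As $\eps\downarrow0$, we have $\PP^x_\eps(Z=\infty)\sim J(x)/N$ and
$$
\EE^x_\eps[Z;\,Z<\infty]\to m(x)+J(x),\qquad
\EE^x_\eps[Z^j;\,Z<\infty]\sim(j-1)^{j-1}J(x)N^{j-1}
$$
for each integer $j\ge2$. In particular, $\EE^0_\eps[Z;\,Z<\infty]\to2\,\EE^0_0[Z]$.
\end{theorem}

For $\eps>0$, part (i) reads
$$
\PP^x_\eps(Z=n)\sim\frac{J(x)}{n^2}\,\frac{\omega^2}{\sin^2(\omega\ln n)},\qquad 1\ll n\ll N .
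$$
So the correction to $n^{-2}$ decreases until $n$ is about $\sqrt N$, and then increases back to order one. The finite populations of size of order $N$ are responsible for the jump of the mean. For $\eps=0$, part (i) reduces to $J(x)/(n^2\ln^2n)$, the equivalent asked for in \cite{aidekon}. For $\eps<0$, it describes the crossover to the subcritical power law of \cite{ahz}.

A jump of the mean and a scaling law of this type were predicted by physicists for growing networks whose generating function solves an ordinary differential equation \cite{dms,bb}. The values in \cite[Section 7.4]{bb}, a mean which jumps from $4$ to $12$ and a second moment $64/\PP(Z=\infty)$, are those of Theorem \ref{jump} with $m=4$ and $J=8$. The link between such networks and killed branching random walks is explained in \cite{jmm}, where $S$ governs the size of the largest component. We also note that $\e^W$ is the inverse of $v\mapsto v\ln v$. Hence $\nu$ is the L\'evy density of the total progeny of Neveu's continuous-state branching process, which appears as a limit of killed branching Brownian motion in \cite{bbs2}.

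The proof works with the equation satisfied by $\EE^x_\eps[\e^{-\lambda Z}]$. Its solution is a travelling wave near some level $\ell$, and a sine function below that level. This picture is due to Derrida and Simon \cite{ds} for the survival probability. We locate $\ell$ by integrating the equation against solutions of its linearisation, in the spirit of \cite{bbd}. For complex $\lambda$, oscillations act as a second killing barrier, and we are led to two-barrier moment bounds of the kind used in \cite{aidekon}.

Section 2 contains the linear estimates. Section 3 deals with real $\lambda>0$, Section 4 with the singularity at negative $\lambda$, and Section 5 with complex $\lambda$. The two theorems are proved in Section 6.

\section{Estimates for one-dimensional random walks}

From now on $\eps$ runs along a sequence tending to $0$, possibly constant, and we drop it from $\PP_\eps$ and $\EE_\eps$. We may extract subsequences. The letters $c$ and $C$ denote positive constants which do not depend on $\eps$.

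We multiply all positions by $\rho_\eps$, which does not change $Z$. The step becomes $\xi:=\rho_\eps(X+\eps)$, and its law converges to that of $X$ in total variation. The starting point $x$ may now depend on $\eps$, and we only assume that it converges in $\RR_+$. The functions $m$ and $J$ are continuous, so we do not distinguish $x$ from its limit in $m(x)$ and $J(x)$. Let $\mu_\eps(dy):=b\,\e^y\PP(\xi\in dy)$ and
$$
Qh(y):=\EE[h(y+\xi)],\qquad Kh(y):=\int h(y+t)\,\mu_\eps(dt)=b\,\e^{-y}Q(\e^{\,\cdot}h)(y).
$$
We write $Q_0$ for $Q$ at $\eps=0$. We fix $\eta\in(0,1/8]$ so small that $\int\e^{3\eta|t|}\mu_0(dt)<\infty$ and $\int\e^{3\eta|t|}|\mu_\eps-\mu_0|(dt)\to0$.

Call $h$ a \emph{sinusoid} if $h''=-\omega^2h$. Then $h(y+t)=h(y)S'(t)+h'(y)S(t)$. The definition of $\omega$ gives $\int S'd\mu_\eps=1$ and $\int S\,d\mu_\eps=0$, so that
\begin{equation}\label{sinus}
\int h(y\pm t)\,\mu_\eps(dt)=h(y)\qquad\text{for every sinusoid }h.
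\end{equation}
We will also use the elementary facts
\begin{equation}\label{Sfacts}
S'^2-SS''=1,\qquad|S'|\le1+|\omega S|,\qquad S(y)\ge\tfrac2\pi\min(y,L-y)\ \text{ on }[0,L).
\end{equation}
The ratio $S'/S$ decreases on $(0,L)$. It is less than $1$ for $y\ge2$, which justifies (\ref{defk}). It is less than $1/5$ for $y\ge6$, so $d\ln\Lambda/d\ln n\le1/4$ as soon as $k(n)\ge6$. Setting $\Lambda(n):=\Lambda(4)$ for $n<4$, we get
\begin{equation}\label{potter}
\Lambda(n)\le C(n/n')^{1/4}\Lambda(n'),\qquad0<n'\le n.
\end{equation}

Let $U^+$ and $U^-$ be the renewal measures on $\RR_+$ of the ascending and descending ladder heights of the $\mu_0$-walk. Let $m_+$ be the mean of an ascending ladder height. We recall some classical facts. The function $R(y)=U^-[0,y]$ is continuous, of order $1+y$, and harmonic for the walk killed below zero. Splitting a path at its minimum shows that the killed walk has Green function
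\begin{equation}\label{green}
G(x,dy)=\int_{[0,x]}U^-(dr)\,U^+(dy-x+r).
\end{equation}
By the many-to-one formula,
$$
m(x)=\e^x\int\e^{-y}G(x,dy)=m(0)\int_{[0,x]}\e^rU^-(dr)\le C\e^x,\qquad m(0)=\int\e^{-y}U^+(dy).
$$
Let $\mathcal E$ be the Banach space of signed measures on $\RR_+$ with norm $\|\gamma\|:=\int\e^{\eta y}|\gamma|(dy)$. The ladder heights have a density and an exponential moment. By Stone's decomposition \cite[Theorem VII.2.10]{asmussen}, we may therefore take $\eta$ so small that $U^+-m_+^{-1}dy\in\mathcal E$. With (\ref{green}), this gives
\begin{equation}\label{stone}
\big\|G(x,dy)-m_+^{-1}R(x)\,dy\big\|\le C\int_{[0,x]}\e^{\eta(x-r)}U^-(dr)\le C\e^{\eta x}.
\end{equation}

When $\eps>0$, the Green function of $K$ on $\RR_+$ is infinite. The first lemma provides a signed substitute.

\begin{lemma}\label{test}
There are signed measures on $\RR_+$ of the form
$$
\Gamma(dy)=\big(S(y)+\beta S'(y)\big)dy+\gamma(dy),\qquad\Gamma_x(dy)=a_xS'(y)\,dy+\gamma_x(dy),
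$$
with $\|\gamma\|$ and $\|\gamma_x\|$ bounded, such that
\begin{equation}\label{pair}
\int(v-Kv)\,d\Gamma=0,\qquad\int(v-Kv)\,d\Gamma_x=v(x)
\end{equation}
whenever $|v(y)|\le\e^{-y}\one_{\{y\ge0\}}$. As $\eps\to0$, $\beta$ tends to a constant $\beta_0$, and
$$
a_x\to\frac{R(x)}{m_+},\qquad
\chi:=\int\e^{-y}d\Gamma\to\chi_*:=m_+m(0),\qquad
\chi_x:=\int\e^{-y}d\Gamma_x\to\e^{-x}m(x).
$$
\end{lemma}
{\it Proof}. For a measure $\Gamma$ on $\RR_+$, let $\mathcal D\Gamma$ be the restriction of $\Gamma-\Gamma*\mu_\eps$ to $\RR_+$. By Fubini's theorem, (\ref{pair}) follows from $\mathcal D\Gamma=0$ and $\mathcal D\Gamma_x=\delta_x$. If $h$ is a sinusoid, (\ref{sinus}) shows that $\mathcal D(h\,dy)$ has density $\int_{t>y}h(y-t)\mu_\eps(dt)$. Hence $\mathcal D(S\,dy)$ and $\mathcal D(S'dy)$ converge in $\mathcal E$ as $\eps\to0$. It follows that the operator
$$
\mathcal T_\eps:\RR\times\mathcal E\to\mathcal E,\qquad(a,\gamma)\mapsto\mathcal D(aS'dy+\gamma),
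$$
converges in norm to $\mathcal T_0$. By (\ref{stone}), $\mathcal T_0$ has the bounded right inverse
$$
\mathcal R\gamma:=(a,\ \gamma G-a\,dy),\qquad a=m_+^{-1}\int R\,d\gamma .
$$
So $\mathcal R_\eps:=\mathcal R(\mathcal T_\eps\mathcal R)^{-1}$ is a right inverse of $\mathcal T_\eps$, and it converges in norm to $\mathcal R$. We take $(a_x,\gamma_x):=\mathcal R_\eps\delta_x$ and $(\beta,\gamma):=-\mathcal R_\eps\mathcal D(S\,dy)$.

It remains to identify the limits. For $\eps=0$, we have $\Gamma_x=G(x,\cdot)$ and $\Gamma=y\,dy+\gamma'G$, where $\gamma'$ has density $\int(t-y)^+\mu_0(dt)$. By time reversal, the density of $\gamma'G$ at $y$ is the mean overshoot above $y$ of the walk started at $0$. By Wald's identity, $\Gamma$ then has density $m_+U^+[0,y]$, and $\int\e^{-y}d\Gamma=m_+m(0)$. $\Box$

\bigskip

The second lemma concerns a walk which is also killed, softly, above a level $\ell$. Put
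$$
\Theta(y):=\min\big(1,\e^{3(y-\ell)/4}\big),\qquad\text{and note that}\quad Q\Theta\le C\Theta .
$$

\begin{lemma}\label{twobar}
There are positive constants $\theta\le\eta$, $\ell_0$ and $C$ with the following property. Let $\ell\ge\ell_0$, and let $h$ be a sinusoid with $h>0$ and $|h'|\le\theta h$ on $[0,\ell]$. Let $V\ge0$ be at most $1+\e^{-\ell/2}$ on $[0,\ell]$ and at most $1/(4b)$ on $(\ell,\infty)$. If $M\ge0$ is bounded, vanishes on $(-\infty,0)$, and satisfies
$$
M\le bV\,QM+h(0)+\e^\ell h(\ell)\,\Theta^2\qquad\text{on }\RR_+,
$$
then $M(y)\le C\e^{y\wedge\ell}h(y\wedge\ell)$ for all $y\ge0$.
\end{lemma}
{\it Proof}. Let $p:=h(0)$, $q:=h(\ell)$ and $\Delta(y):=p\,\e^{-\eta y}+q\,\e^{\eta(y-\ell)}$. As $\theta\le\eta$, we have $\Delta/2\le h\le\e^{2\eta\ell}\Delta$ on $[0,\ell]$. Since $\int\e^{\pm\eta t}\mu_0(dt)>1$, we have $K\Delta\ge(1+c)\Delta$ on $\RR$. For a small $\delta>0$, put $h_1:=h-\delta\Delta$, so that $h_1-Kh_1\ge c\delta\Delta$. Define $h_2$ to be $0$ on $(-\infty,0)$, $h_1$ on $[0,\ell]$, and $\frac q2\e^{\ell-y}$ on $(\ell,\infty)$.

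Let $t>0$. We have $|h(\ell+t)|\le Cq\e^{\eta t}$ and $\Delta(\ell+t)\le2q\e^{\eta t}$. If $\delta\e^{\eta t}\le1/8$, then $h(\ell+t)\ge3q/4$, provided $\theta$ and $|\eps|$ are small in terms of $\delta$. In this case $h_1\ge q/2\ge h_2$ at $\ell+t$. Otherwise, $h_2-h_1\le Cq\e^{\eta t}\le C\delta^2q\e^{3\eta t}$ at $\ell+t$. The point $-t$ is treated in the same way. Thus
$$
h_2(y)-h_1(y)\le C\delta^2\big(p\,\e^{-3\eta y}+q\,\e^{3\eta(y-\ell)}\big),\qquad y\in\RR,
$$
with $C$ independent of $\delta$. It follows that $h_2-Kh_2\ge(c\delta-C\delta^2)\Delta$ on $[0,\ell]$. We fix $\delta\le1/8$ so that this coefficient is positive. Then $Kh_2\le h\le\e^{\ell/4}\Delta$ on $[0,\ell]$, and so $h_2-VKh_2\ge c\Delta$ there if $\ell_0$ is large.

Let $H(y):=\e^yh_2(y)$ and $r:=p+q\e^\ell\Theta^2$. We have just shown that
$$
H-bV\,QH\ge c\,r
$$
on $[0,\ell]$. The same holds on $(\ell,\infty)$, because there $H=q\e^\ell/2$, $QH\le q\e^\ell$ and $r\le2q\e^\ell$. The number $s:=\sup_{\RR_+}cM/H$ is finite, and the hypothesis on $M$ gives $cM\le sH-(s-1)c\,r$. Since $\inf_{\RR_+}r/H>0$, this forces $s\le1$. $\Box$

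\section{Laplace transform of the total progeny}

Let $f_\lambda(y):=\EE^y[\e^{-\lambda Z};\,Z<\infty]$ for $y\ge0$, and $f_\lambda(y):=1$ for $y<0$. The branching property gives
\begin{equation}\label{eqf}
f_\lambda=\e^{-\lambda}(Qf_\lambda)^b\qquad\text{on }\RR_+ .
\end{equation}
For $\lambda>0$, the function $f_\lambda$ is nonincreasing, continuous on $\RR_+$, and tends to $0$ at infinity. Each event $\{Z=n\}$ involves finitely many steps, and $Z$ is finite at criticality. Therefore
\begin{equation}\label{cont}
\text{the law of $Z$ under $\PP^x$ converges in total variation to the critical law.}
\end{equation}

We use the following theorem of Alsmeyer, Biggins and Meiners \cite{abm}, applied to $b$ independent weights distributed as $\e^X$. There is a random variable $D\in(0,\infty)$ such that the nonconstant nonincreasing solutions $F:\RR\to[0,1]$ of $F=(Q_0F)^b$ are exactly the translates of
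$$
F(y):=\EE[\exp(-\e^yD)].
$$
The variable $D$ is not constant, since a sum of $b$ independent copies of $\e^X$ is not.

\begin{lemma}\label{front}
Let $\eps\to0$ and $\lambda\to0$, with $\lambda>0$. Choose $\ell$ such that $f_\lambda(\ell)=F(0)$. Then $\ell\to\infty$, $f_\lambda(\ell+\cdot)\to F$ uniformly, and $1-f_\lambda\le C\Theta$.
\end{lemma}
{\it Proof}. By (\ref{cont}), $\ell$ exists and tends to infinity. By Helly's theorem, $f_\lambda(\ell+\cdot)$ has pointwise subsequential limits. Each of them solves the limiting equation and equals $F(0)$ at $0$, so it is $F$. Monotonicity makes the convergence uniform.

Write $u:=1-f_\lambda$. We claim that there are $y_0$ and $u_0>0$ such that, for small $|\eps|$,
\begin{equation}\label{ratio}
u(y-1)\le\e^{-3/4}u(y)\qquad\text{if }y\ge y_0\text{ and }u(y)\le u_0 .
\end{equation}
Otherwise the inequality fails along a sequence of points $y\to\infty$ with $u(y)\to0$. On $\RR_+$ we have $u\ge1-(1-Qu)^b\ge Qu$. As $\PP(X>0)>0$, this gives $u(\cdot+1)\le Cu$. So the monotone functions $u(y+\cdot)/u(y)$ are locally bounded, and a subsequence converges to some $h$ with $h(0)=1$. Near $y$ we have $u\ge(b-o(1))Qu$, and Fatou's lemma gives $h\ge bQ_0h$. Hence $\e^{-t}h(t)$, evaluated along the $\mu_0$-walk, is a nonnegative supermartingale. It converges, while the walk visits each interval infinitely often. So $\e^{-t}h(t)$ takes the same value at all its continuity points. By monotonicity $h(t)=\e^t$, which is a contradiction.

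We have $u(\ell-C)\le u_0$ for some $C$. We iterate (\ref{ratio}) from $\ell-C$ down to $y_0$, and use monotonicity on $[0,y_0]$. $\Box$

\bigskip

Let $\Phi(p):=(1-p)^b-1+bp$, which lies in $(0,Cp^2]$ for $0<p\le1$. The function $q(y):=\e^{-y}\Phi(1-Q_0F(y))$ is $O(\e^{-|y|/2})$ by the lemma. Multiplying $D$ by a constant, we may assume that $\int yq(y)dy=0$. We set
$$
q_*:=\int_\RR q(y)\,dy,\qquad c_*:=\chi_*/q_*,\qquad N_0:=c_*\e^{L-\beta_0}.
$$

\begin{proposition}\label{real}
{\rm(i)} Let $n\to\infty$ through real values, with $n\e^{-L}\to0$, and let $k=k(n)$. For each $z>0$,
\begin{equation}\label{atk}
f_{z/n}(k+y)\to\EE[\exp(-c_*z\e^yD)]\qquad\text{uniformly in }y.
\end{equation}
Moreover, there are numbers $B=B(\eps,n,x)$ such that, for each $z>0$,
\begin{equation}\label{zlogz}
n\Lambda(n)^2\big(f_{z/n}(x)-1\big)+Bz\to J(x)\,z\ln z .
\end{equation}
{\rm(ii)} If $\eps\downarrow0$, then $N_0\big(1-f_{z/N_0}(x)\big)\to m(x)z+J(x)\e^{W(z)}$ for each $z>0$.
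\end{proposition}
{\it Proof}. Take $\lambda$, $\ell$ and $u$ as in Lemma \ref{front}, and let $v(y):=\e^{-y}u(y)$. Equation (\ref{eqf}) becomes
$$
v-Kv=(1-\e^{-\lambda})\,\e^{-y}(1-Qu)^b-\e^{-y}\Phi(Qu)\qquad\text{on }\RR_+ .
$$
We integrate this against $\Gamma$ and $\Gamma_x$, using $Qu\le C\Theta$. The first term gives $(1-\e^{-\lambda})(\chi+O(\e^{-3\ell/4}))$ for $\Gamma$, and the same with $\chi_x$ for $\Gamma_x$. The second term is at most $C\e^{-\ell}\e^{-|y-\ell|/2}$, so its integrals against $\gamma$ and $\gamma_x$ are $O(\e^{-(1+\eta)\ell})$. Its integral against a sinusoid $h$ is $\e^{-\ell}(I_0h(\ell)+I_1h'(\ell))$, where, by dominated convergence,
$$
I_0:=\int_{-\ell}^\infty S'(t)\e^{-t}\Phi(Qu(\ell+t))\,dt\to q_*,\qquad
I_1:=\int_{-\ell}^\infty S(t)\e^{-t}\Phi(Qu(\ell+t))\,dt\to0 .
$$
Write $\Sigma:=S+\beta S'$. Since $|\Sigma(\ell)|+|\Sigma'(\ell)|\le\e^{o(\ell)}$, the first identity of (\ref{pair}) shows that $\lambda\le\e^{-\ell+o(\ell)}$. The two identities can then be written
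\begin{align}
\chi\lambda&=\e^{-\ell}\big(I_0\Sigma(\ell)+I_1\Sigma'(\ell)\big)+O(\e^{-(1+\eta/2)\ell}),\label{E1}\\
v(x)&=\chi_x\lambda-a_x\e^{-\ell}\big(I_0S'(\ell)+I_1S''(\ell)\big)+O(\e^{-(1+\eta/2)\ell}).\label{E2}
\end{align}

We first check that $\ell\le\ell^*:=L-\beta_0+1$ when $\eps>0$. If not, then $f_{\lambda'}(\ell^*)=F(0)$ for some $\lambda'\ge\lambda$. We have $\lambda'\to0$, because $Z\to\infty$ in probability under $\PP^{\ell^*}$. So (\ref{E1}) applies to $(\lambda',\ell^*)$. As $\Sigma(\ell^*)\to-1$, it gives $\lambda'<0$, which is absurd.

Up to extraction, there are thus two cases. If $L-\ell$ is bounded, then (\ref{E1}) gives $\lambda=O(\e^{-L})$. If $L-\ell\to\infty$, then $S(\ell)\to\infty$, and (\ref{Sfacts}) and (\ref{E1}) give $c_*\lambda\sim\e^{-\ell}S(\ell)$, so that $\lambda\e^L\to\infty$.

\medskip

(i) Take $\lambda=z/n=z\e^{-k}S(k)$. We are in the second case. We also have $S(k)\to\infty$, so $S'/S\to0$ uniformly between $k$ and $\ell$. It follows that $\e^{k-\ell}\to c_*z$, which proves (\ref{atk}).

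The sinusoid $S'-S'(k)\Sigma/\Sigma(k)$ vanishes at $k$, and its derivative there is $-1/\Sigma(k)$. So it equals $-S(\cdot-k)/\Sigma(k)$. Combining (\ref{E2}) with $a_xS'(k)/\Sigma(k)$ times (\ref{E1}), we obtain
\begin{align*}
v(x)-\Big(\chi_x-a_x\chi\frac{S'(k)}{\Sigma(k)}\Big)\lambda
&=\frac{a_x\e^{-\ell}}{\Sigma(k)}\big(I_0S(\ell-k)+I_1S'(\ell-k)+o(1)\big)\\
&=-\frac{a_x\chi_*}{nS(k)^2}\big(z\ln(c_*z)+o(1)\big).
\end{align*}
Since $\e^xa_x\chi_*\to J(x)$, this is (\ref{zlogz}).

\medskip

(ii) Take $\lambda=z/N_0$. We are in the first case, so $t:=L-\beta_0-\ell$ is bounded. Then $\Sigma(\ell)=t+o(1)$ and $S'(\ell)\to-1$, while $\Sigma'(\ell)$ and $S''(\ell)$ are bounded. Equation (\ref{E1}) reads $z=t\e^t+o(1)$, so $t\to W(z)$. Equation (\ref{E2}) reads $N_0v(x)=\chi_xz+a_x\chi_*\e^t+o(1)$. $\Box$

\section{Singularity of the generating function}

In this section $\eps\downarrow0$. We put $\Xi_y(z):=N_0(1-f_{z/N_0}(y))$ and $z^*:=-N_0/(\e N)$. Thus $z^*$ is the abscissa of convergence of $\Xi_0$.

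\begin{proposition}\label{sing}
We have $z^*\to-1/\e$, that is, $N\sim N_0$. After extraction of a subsequence, the following statements hold.

\noindent{\rm(a)} If $\re z>z^*$, then $f_{z/N_0}(y)$ converges absolutely and $|f_{z/N_0}(y)|\le1+C/N_0$ for all $y$.

\noindent{\rm(b)} $\Xi_x(z)\to m(x)z+J(x)\e^{W(z)}$ locally uniformly on $\{\re z>-1/\e\}$.

\noindent{\rm(c)} There are $\delta>0$ and functions $\Psi=\Psi_\eps$, analytic and uniformly bounded on the disc of radius $2\sqrt\delta$, such that $\Xi_x(z)=\Psi(\sqrt{z-z^*})$ when $\re z>z^*$ and $|z-z^*|<\delta$. Moreover $\Psi'(0)\to\sqrt{2/\e}\,J(x)$.

\noindent{\rm(d)} For each $B>1$, $\Xi_x'''$ is uniformly bounded on $\{z^*<\re z\le0,\ 1/B\le|\im z|\le B\}$.
\end{proposition}

We reduce (\ref{eqf}) to a scalar equation by Nummelin's splitting \cite{nummelin}. The square root then arises as it does for simply generated trees \cite[Chapter VII]{fs}.

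By our assumption on the density, there are $d,\kappa>0$ and $y_1\in\RR$ with the following property. Let $A$ be large, let $I:=[A+y_1,A+y_1+d]$, and let $\langle h\rangle$ denote the average of $h$ over $[A,A+d]$. Then $Qh\ge\kappa\one_I\langle h\rangle$ for all $h\ge0$. So we can construct the process by \emph{marking} each child of a particle in $I$ with probability $\kappa$, a marked child being placed uniformly in $[A,A+d]$.

Stop each line of descent at its first marked particle. Let $T$ be the number of stopped particles. Let $Z'\ge1$ be the number of the other particles which are not removed. Define
$$
H_y(z,w):=N_0\Big(1-\EE^y\big[\e^{-zZ'/N_0}(1-w/N_0)^T;\,Z'<\infty\big]\Big).
$$
Write $H$ and $\Xi$, without index, for the averages of $H_y$ and $\Xi_y$ over $y\in[A,A+d]$. The stopped particles start independent copies of the process from the uniform law. Hence
\begin{equation}\label{scalar}
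\Xi_y(z)=H_y(z,\Xi(z)),\qquad\Xi(z)=H(z,\Xi(z)),
\end{equation}
whenever the series converge absolutely. The next lemma shows that $H_y$ converges beyond the expected singularity.

\begin{lemma}\label{super}
We can fix $A$ and $0<w_0<w_*:=(\langle J\rangle-\langle m\rangle)/\e$ such that $H_y(-1,w_0)\ge-C$ for all $y\ge0$.
\end{lemma}
{\it Proof}. Let $j(y):=\e^y\int_I\e^{-r}G(y,dr)$, and extend $j$, $m$ and $J$ by zero to $(-\infty,0)$. On $\RR_+$,
$$
j=\one_I+bQ_0j,\qquad m=1+bQ_0m,\qquad J=bQ_0J .
$$
By (\ref{green}) and Blackwell's theorem, $G(y,I)\le CA$ for all $y$ and $\liminf_{y\to\infty}G(y,I)\ge cA$, with constants independent of $A$. So there are $C_1$ and $C_2$, independent of $A$, such that with $\alpha:=C_1\e^A/A$ the function $\psi_1:=\alpha j-2m$ tends to $+\infty$ and is at most $C_2\e^y$. Choose $y_2>A+d$ with $\psi_1\ge5$ on $[y_2,\infty)$. For a small $s>0$, let
$$
\psi:=\psi_1-sJ\ \text{ on }(-\infty,y_2),\qquad\psi:=\max(\psi_1-sJ,\,4)\ \text{ on }[y_2,\infty).
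$$
This function is bounded, because $\e^{-y}J(y)\to\infty$. We claim that
\begin{equation}\label{sub}
\psi\le-2+\alpha\one_I+bQ_0\psi\qquad\text{on }\RR_+ .
\end{equation}
The function $\psi_1-sJ$ satisfies (\ref{sub}) with equality and lies below $\psi$. So (\ref{sub}) holds wherever the two functions agree. At any other point $y$, we have $\psi(y)=4$ and $J(y)>1/s$. For small $s$, such a point is so far to the right that $Q_0\psi(y)\ge3$, and (\ref{sub}) holds again.

Take $w_0:=C_2\e^{A+d}+\alpha/(b\kappa)$, so that $b\kappa(w_0-\langle\psi\rangle)\ge\alpha$. Both $w_0$ and $\langle m\rangle$ are $O(\e^A)$, while $\langle J\rangle\ge cA\e^A$. Hence $w_0<w_*$ for large $A$.

Consider the monotone map which sends a function $h\ge0$, equal to $1$ on $(-\infty,0)$, to the function equal to $1$ on $(-\infty,0)$ and to
$$
\e^{1/N_0}\big(Qh+\kappa\one_I\,(1-w_0/N_0-\langle h\rangle)\big)^b
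$$
on $\RR_+$. Its iterates, started from $\one_{(-\infty,0)}$, increase to $1-H_y(-1,w_0)/N_0$. By (\ref{sub}) and the convergence of $Q$ to $Q_0$ in total variation, the image of $1-\psi/N_0$ is at most $1-(\psi+1-o(1))/N_0$, uniformly on $\RR_+$. So all the iterates stay below $1-\psi/N_0$. $\Box$

\bigskip

\noindent{\it Proof of Proposition \ref{sing}}. Let $\Omega:=\{\re z>-1,\ \re w>w_0\}$. At real points, $H_y$ is nondecreasing and concave in each variable. It is bounded below by Lemma \ref{super}. For bounded $y$, it is also locally bounded above. Indeed, by Proposition \ref{real}(ii), $H_y(z',\Xi(z'))=\Xi_y(z')$ is bounded for each $z'>0$, and the limit of $\Xi(z')$ is large when $z'$ is large. By concavity, the first derivatives of $H_y$ are locally bounded at real points. At a complex point, they are dominated by their values at $(\re z,\re w-o(1))$. So the functions $H_y$ form a normal family on $\Omega$. We extract a subsequence along which $H$ tends to an analytic function $\bar H$. As $Z'\ge1$, we have $\partial_z\bar H\ge1$ at real points.

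Put $w(r):=(\langle m\rangle r+\langle J\rangle)\e^r$. Then $w(-1)=w_*$ and $w'>0$ on $[-1,\infty)$, so $(r\e^r,w(r))\in\Omega$ for $r\ge-1$. By (\ref{scalar}) and Proposition \ref{real}(ii),
\begin{equation}\label{curve}
\bar H(r\e^r,w(r))=w(r)
\end{equation}
for $r>0$. By analytic continuation, this holds in a neighbourhood of $[-1,\infty)$. Rouch\'e's theorem now gives analytic functions $\zeta=\zeta_\eps$ on a fixed complex neighbourhood of $[-1,1]$, real on the real axis, such that
$$
H(\zeta(r),w(r))=w(r),\qquad\zeta(r)\to r\e^r\ \text{ uniformly}.
$$
Hence $\zeta$ has a real critical point $r_\eps\to-1$, with $\zeta''(r_\eps)\to1/\e$, and $\zeta'>0$ on $(r_\eps,1]$. Let $z_\eps:=\zeta(r_\eps)$, which tends to $-1/\e$. Let $Y$ be the inverse of $\zeta$ on $(r_\eps,1]$.

For $z\in[1,2]$, Proposition \ref{real}(ii) shows that $\Xi(z)=w(r)$ for some $r\in(0,1)$. Since $H$ is strictly increasing in $z$, (\ref{scalar}) forces $z=\zeta(r)$. Thus $\Xi=w\circ Y$ on $[1,2]$, and $w\circ Y$ is analytic along $(z_\eps,2]$. By Pringsheim's theorem, a power series with nonnegative coefficients is singular at its radius of convergence. So the series defining $\Xi$ converges on $(z_\eps,2]$, and equals $w\circ Y$ there. In particular $\Xi>w_0$ on $(z_\eps,\infty)$. Then (\ref{scalar}) and Lemma \ref{super} give (a), with $z_\eps$ in place of $z^*$.

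On $(z_\eps,2]$ we have $\Xi_x=g\circ Y$, where $g(r):=H_x(\zeta(r),w(r))$. By Proposition \ref{real}(ii) and Vitali's theorem,
$$
g(r)\to(m(x)r+J(x))\e^r
$$
in a complex neighbourhood of $[-1,1]$. This gives (b) for real $z$. The complex case follows from Vitali's theorem, since $|\Xi_x'(z)|\le\Xi_x'(\re z)$.

Near $-1$ we can write $\zeta-z_\eps=\vartheta^2$, where the maps $\vartheta$ are conformal on a fixed disc and converge, with $\vartheta'(r_\eps)\to(2\e)^{-1/2}$. As $g'(r_\eps)\to J(x)/\e$, the function $\Psi:=g\circ\vartheta^{-1}$ satisfies (c), with $z_\eps$ in place of $z^*$. Taking $x=0$, we see that $\Xi_0$ is singular at $z_\eps$. Therefore $z^*=z_\eps$.

For (d), consider a sequence of points $z$ in the given set, converging to some $z_\infty$. For $s\in(0,1)$,
$$
|\Xi(z+s)-\Xi(z)|\le\Xi(\re z+s)-\Xi(\re z)\le C\sqrt s,
$$
because $\Xi=w\circ Y$. With (b), this shows that $\Xi(z)\to w_\infty:=\langle m\rangle z_\infty+\langle J\rangle\e^{W(z_\infty)}$. Since $\im z_\infty\ne0$, (\ref{levy}) gives $\re w_\infty>w_*$. Differentiating (\ref{curve}) once and twice at $r=-1$, we find that $\partial_w\bar H=1$ and $\partial_w^2\bar H<0$ at $(-1/\e,w_*)$. At real points, $\partial_w\bar H$ is nonincreasing in both variables. Hence
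$$
|\partial_w\bar H(z_\infty,w_\infty)|\le\partial_w\bar H(-1/\e,\re w_\infty)<1 .
$$
So $1-\partial_wH(z,\Xi(z))$ stays away from zero. Differentiating (\ref{scalar}) three times bounds the first three derivatives of $\Xi$ at $z$, and then those of $\Xi_x$. $\Box$

\section{Some moments off the real axis}

We return to $\eps$ of arbitrary sign. Let $\lambda^*:=-1/(\e N)$, which is $0$ when $\eps\le0$. For $\re\lambda>\lambda^*$, we set
$$
M_j(y):=\EE^y[Z^j\e^{-\lambda Z};\,Z<\infty]\,\one_{\{y\ge0\}} .
$$
By Proposition \ref{sing}(a), each $M_j$ is a bounded function, and $|f_\lambda|\le1+C\e^{-L}$.

\begin{proposition}\label{complex}
There are constants $B$ and $C$ such that, for $|\eps|$ small enough,
$$
|M_3(x)|\le\frac{C}{|\lambda|^2\,\Lambda(1/|\lambda|)^2}
$$
whenever $\lambda^*<\re\lambda\le1$, $|\im\lambda|\le\pi$ and $|\lambda|\ge B\e^{-L}$.
\end{proposition}

It is enough to prove that the ratio of the two sides is bounded along any sequence with $\eps\to0$ and $|\lambda|\e^L\to\infty$. We may assume that $\lambda$ converges. We write $n:=1/|\lambda|$ and $k:=k(n\vee4)$, so that $L-k\to\infty$. The following lemma produces the second barrier.

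\begin{lemma}\label{kill}
Along such a sequence, $|\e^{-\lambda}(Qf_\lambda)^{b-1}|\le1/(4b)$ on $[k+C,\infty)$ for some $C$.
\end{lemma}
{\it Proof}. We adapt an argument used for fixed points of the smoothing transform; see Liu \cite{liu}. Let $p:=1/(16b)$. By Jensen's inequality, $\EE[X]\in[-\infty,0)$. So we can choose $j$ and $a$ such that, with probability at least $1-p$, no particle of the first $j$ generations is more than $a$ below the ancestor, and two particles of generation $j$ are at least $1$ below it. Let $\tau(t):=p+(1-p)\min(t,1)^2$. The branching property at generation $j$ gives
\begin{equation}\label{boost}
|f_\lambda(y)|\le(1+o(1))\;\tau\Big(\sup_{[y-a,\,y-1]}|f_\lambda|\Big),\qquad y\ge a .
\end{equation}
Suppose that, for a fixed $t\in[2p,1)$,
\begin{equation}\label{seed}
|f_\lambda|\le t\ \text{ on an interval }[y_0,y_0+a]\text{ with }0\le y_0\le k .
\end{equation}
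Since $\tau(t)<t$, induction over unit intervals in (\ref{boost}) extends this bound to $[y_0,\infty)$. Then $|f_\lambda|\le\tau(t)+o(1)$ on $[y_0+a,\infty)$. The iterates of $\tau$ started from $t$ tend to $p/(1-p)$. After a bounded number of steps we get $|f_\lambda|\le2p$ on $[k+C,\infty)$. Increasing $C$, we get $|Qf_\lambda|\le3p$ there, which proves the lemma.

It remains to prove (\ref{seed}). If $\re\lambda<0$, then $\re\lambda=o(|\lambda|)$ and
$$
|f_\lambda(y)-f_{i\im\lambda}(y)|\le f_{\re\lambda}(y)-f_0(y)\le C\e^{-L}+\PP^y(Z=\infty).
$$
This tends to zero for $y\le k+O(1)$, by (\ref{atk}) or (\ref{cont}). So we may assume that $\re\lambda\ge0$.

Suppose first that $\lambda\to0$. By (\ref{atk}), $|\lambda|Z$ converges in law to $c_*\e^yD$ under $\PP^{k+y}$, locally uniformly in $y$. As $D$ is not constant, $|\EE[\e^{-zD}]|<1$ for all small $z\ne0$ with $\re z\ge0$. So (\ref{seed}) holds with $y_0=k-C$.

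Suppose now that $\e^{-\lambda}\to s\ne1$. We take $y_0=0$. By (\ref{cont}), it suffices to show that the critical function $f(y):=\EE_0^y[s^Z]$ satisfies $|f|<1$ on $\RR_+$. It is continuous on $\RR_+$, and we extend it by $1$ to $(-\infty,0)$. Let $\mathcal X$ be the set of $r$ such that $\PP(r<X<r')>0$ for all $r'>r$. Its positive and negative parts $\mathcal X_+$ and $\mathcal X_-$ have positive Lebesgue measure. If $y\ge0$ and $|f(y)|=1$, then (\ref{eqf}) and right continuity show that $f$ is constant and of modulus one on $y+\mathcal X$.

Assume that such a $y$ exists. By Steinhaus' theorem, $\mathcal X_++\mathcal X_+$ contains an interval, so $|f|=1$ on a half-line. Adding an element of $\mathcal X_-$ repeatedly, we get $|f|=1$ on $\RR_+$. Since $\mathcal X_--\mathcal X_-$ contains a neighbourhood of $0$, the function $f$ is then constant on a two-sided neighbourhood of each point of $\RR_+$, including $0$. So $f\equiv1$, and (\ref{eqf}) gives $s=1$, a contradiction. $\Box$

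\bigskip

\noindent{\it Proof of Proposition \ref{complex}}. Let $V:=|\e^{-\lambda}(Qf_\lambda)^{b-1}|$. By Lemma \ref{kill}, $V$ satisfies the assumptions of Lemma \ref{twobar} with $\ell=k+C$. By (\ref{Sfacts}), we can fix $a$ such that $|S'|\le\theta S$ on $[a,\ell+a]$. Write $\Lambda=\Lambda(n)$. Then $S(\ell+a)$ is of order $\Lambda$ and $\e^\ell$ is of order $n\Lambda$. In particular $n\Theta\ge c$ on $\RR_+$. Differentiating (\ref{eqf}) in $\lambda$, we get on $\RR_+$
\begin{align*}
|M_1|&\le bV\,Q|M_1|+C,\\
|M_2|&\le bV\,Q|M_2|+C(1+Q|M_1|)^2,\\
|M_3|&\le bV\,Q|M_3|+C(1+Q|M_1|)^3+C(1+Q|M_1|)\,Q|M_2| .
\end{align*}
Lemma \ref{twobar} with $h=S(\ell+a-\cdot)$ gives $|M_1|\le Cn\Theta$. So the last term of the second line is at most $Cn^2\Theta^2$. Lemma \ref{twobar} with $h=S(a+\cdot)$ then gives, for $j=2$,
\begin{equation}\label{Mj}
|M_j(y)|\le Cn^j\,\e^{(y\wedge\ell)-\ell}\,\frac{S(a+y\wedge\ell)}{S(a+\ell)}\le Cn^j\Theta(y).
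\end{equation}
The last two terms of the third line are therefore at most $Cn^3\Theta^2$, and (\ref{Mj}) holds for $j=3$ as well. At $y=x$, it gives $|M_3(x)|\le Cn^3\e^{-\ell}/\Lambda\le Cn^2/\Lambda^2$. $\Box$

\section{Proof of Theorems \ref{main} and \ref{jump}}

By Proposition \ref{sing}, $N\sim c_*\e^{L-\beta_0}$. Since $L=\pi\sigma/\sqrt{2\eps}+o(1)$, the first statement of Theorem \ref{main} holds with $C_*=c_*\e^{-\beta_0}$.

\bigskip

\noindent{\it Proof of Theorem \ref{main}: part (i)}. The left-hand side of (\ref{zlogz}) is convex in $z$. Its first derivative is concave and its second derivative is convex. So (\ref{zlogz}) can be differentiated three times, which gives
$$
g_n(z):=n\Lambda(n)^2\,\EE^x\big[(Z/n)^3\e^{-zZ/n};\,Z<\infty\big]\to J(x)/z^2,\qquad z>0 .
$$
By Vitali's theorem, this holds for $\re z>0$. Fourier inversion gives
$$
n^2\Lambda(n)^2\,\PP^x(Z=n)=\frac1{2\pi}\int_{-\pi n}^{\pi n}g_n(1+is)\,\e^{1+is}\,ds .
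$$
Proposition \ref{complex} applies on the whole range of integration, because $n\e^{-L}\to0$. Together with (\ref{potter}), it shows that $|g_n(z)|\le C|z|^{-3/2}$ there. By dominated convergence, the right-hand side tends to
$$
\frac{J(x)}{2\pi}\int_\RR\frac{\e^{1+is}}{(1+is)^2}\,ds=J(x).\qquad\Box
$$

\bigskip

\noindent{\it Proof of Theorem \ref{main}: part (ii)}. Let $t:=n/N_0$. For any $a>z^*$, Fourier inversion gives
\begin{equation}\label{inv}
t^3N_0^2\,\PP^x(Z=n)=\frac1{2\pi}\int_{-\pi N_0}^{\pi N_0}\Xi_x'''(a+is)\,\e^{t(a+is)}\,ds .
\end{equation}
By Proposition \ref{complex}, there is a constant $B'$ such that, for $a\in(z^*,1]$,
\begin{equation}\label{far}
|\Xi_x'''(a+is)|\le C/s^2,\qquad B'\le|s|\le\pi N_0 .
\end{equation}
We may assume that $t$ has a limit $t_\infty\in(0,\infty]$.

If $t_\infty<\infty$, we take $a=1$. By Proposition \ref{sing}(b) and (\ref{levy}), $\Xi_x'''$ converges locally uniformly to the Laplace transform of $r\mapsto J(x)r^3\nu(r)$. By (\ref{far}) and dominated convergence, (\ref{inv}) tends to $J(x)t_\infty^3\nu(t_\infty)$, as required.

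If $t_\infty=\infty$, we take $a=z^*+1/t$. By Proposition \ref{sing}(d) and (\ref{far}), the range $|s|\ge\delta/2$ contributes $O(\e^{tz^*})$ to (\ref{inv}). On the remaining range, Proposition \ref{sing}(c) gives
$$
\Xi_x'''(z)=\tfrac38\Psi'(0)(z-z^*)^{-5/2}+O(|z-z^*|^{-3/2}).
$$
The error term contributes $O(t^{1/2}\e^{tz^*})$. The inverse Laplace transform of $z^{-5/2}$ is $4t^{3/2}/(3\sqrt\pi)$. Hence
$$
\PP^x(Z=n)\sim\frac{\Psi'(0)}{2\sqrt\pi}\,\frac{\e^{tz^*}}{N_0^2\,t^{3/2}}\sim\frac{J(x)}{N^2}\,\frac{\e^{tz^*}}{\sqrt{2\pi\e}\,(n/N)^{3/2}} .
$$
By the definition of $z^*$, we have exactly $tz^*=-n/(\e N)$. We conclude with (\ref{nuasym}). $\Box$

\bigskip

\noindent{\it Proof of Theorem \ref{jump}}. Near $z=0$,
$$
\Xi_x(z)=N_0\,\PP^x(Z=\infty)+\sum_{j\ge1}\frac{(-1)^{j-1}z^j}{j!\,N_0^{j-1}}\,\EE^x[Z^j;\,Z<\infty],
$$
while Lagrange inversion gives
$$
\e^{W(z)}=1+z+\sum_{j\ge2}\frac{(-1)^{j-1}(j-1)^{j-1}}{j!}\,z^j .
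$$
By Proposition \ref{sing}(b), the Taylor coefficients of $\Xi_x$ converge to those of $m(x)z+J(x)\e^{W(z)}$. It remains to recall that $N\sim N_0$ and that $J(0)=m(0)$. $\Box$

\end{document}
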